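\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\nh}{\widehat{\nabla}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trchi}{\mathrm{tr}\chi}
\newcommand{\trchib}{\mathrm{tr}\underline{\chi}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Capa}{\operatorname{cap}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
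\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Absence of trapped surfaces at critical regularity]
{The canonical lapse and the absence of trapped surfaces at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(g,k)$ be smooth vacuum initial data on a ball of $\R^3$, with $g$ uniformly equivalent to the Euclidean metric. We prove that if $(g,k)$ is close to a spacelike slice of Minkowski space in the scale-critical space $H^{3/2}\times H^{1/2}$, then it contains no trapped surface. This answers a question of Luk and Moschidis, who obtained the conclusion in the smaller space $B^{3/2}_{2,1}\times B^{1/2}_{2,1}$. We show in fact that on every closed surface the positive part of the outgoing null expansion is bounded below in $L^2$, and that smallness of $\partial g$ and $k$ in weak $L^3$ suffices. The result holds in all dimensions $n\geq 3$ and, away from the boundary, under the dominant energy condition. At this regularity $\partial g$ and $k$ have no trace on surfaces. In a way that resembles the canonical foliation in \cite{CG1}, we fix a null lapse by an elliptic equation, so that these quantities enter only through integrals that can be controlled.
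\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Einstein constraint equations and trapped surfaces}\label{sec:defs}
An \emph{initial data set} on a subset of $\R^n$, $n\geq3$, consists of a smooth Riemannian metric $g$ and a smooth symmetric $2$-tensor $k$. Its energy and momentum densities are
\[
\mu:=\tfrac12\big(R_g+(\tr_g k)^2-|k|_g^2\big),\qquad J:=\Div_g k-d(\tr_g k).
\]
The data are \emph{vacuum} if $\mu=0$ and $J=0$. They satisfy the \emph{dominant energy condition} if $\mu\geq|J|_g$.

By a \emph{closed hypersurface} we mean a smooth, compact, connected, embedded hypersurface $S\subset\R^n$ without boundary. Let $U$ be the unbounded component of $\R^n\setminus S$, let $\nu$ be the $g$-unit normal pointing into $U$, and let $H:=\Div_S\nu$. The outgoing and ingoing null expansions of $S$ are
\[
\trchi:=\tr_Sk+H,\qquad \trchib:=\tr_Sk-H.
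\]
We call $S$ \emph{trapped} if both are negative, \emph{outer trapped} if $\trchi<0$, and \emph{weakly outer trapped} if $\trchi\leq0$. By Penrose's theorem \cite{Penrose}, vacuum data on $\R^n$ that contain a trapped surface have a geodesically incomplete development.

We write $\delta$ for the Euclidean metric, $B_r$ for the open Euclidean ball of radius $r$ about the origin, and $B:=B_1$. A \emph{Minkowski slice} is the pair $(g_0,k_0)$ induced on a graph $\{t=f(x)\}$ in Minkowski space, where $f\in C^\infty(\R^n)$ and $\sup|\partial f|<1$.

\subsection{The \emph{bounded $L^2$ curvature theorem} and the critical regularity problem}
Let $n=3$. The bounded $L^2$ curvature theorem \cite{KRS} and its spacelike-characteristic version \cite{CG2} control the vacuum evolution at the level $(g,k)\in H^2\times H^1$. The space singled out by scaling is $H^{3/2}\times H^{1/2}$. Below it, smallness cannot prevent collapse, since any asymptotically flat data become small after rescaling. For the dynamical formation of trapped surfaces near this threshold, see \cite{AnLuk}, which builds on \cite{Chr}.

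If data that are small in a critical norm are to disperse, they must at least be free of trapped surfaces. The best result in this direction known to us is the following.

\begin{theorem}[Absence of trapped surfaces in Besov spaces, rough version, \cite{LM}]\label{thm:LM}
Data on a ball of $\R^3$ which are sufficiently close to a Minkowski slice in $B^{3/2}_{2,1}\times B^{1/2}_{2,1}$ contain no trapped surface.
\end{theorem}

{\bf Remarks.}
\begin{enumerate}
\item The proof restricts $\partial g$ and $k$ to a convex surface by a trace estimate from $B^{1/2}_{2,1}$ to $L^2$. It does not use the constraint equations.
\item There is no such estimate for $H^{1/2}$, and without constraints the conclusion then fails. Indeed, take $g=\delta$ and $k=-3w\delta$, where $w=1$ on $\partial B_{1/2}$ and $w$ is as small as desired in $H^{1/2}$. Then $\partial B_{1/2}$ is trapped.
\end{enumerate}

Luk and Moschidis raise the corresponding problem for the critical Sobolev space.

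\begin{question}[\cite{LM}]\label{q:LM}
For data satisfying the constraint equations, does smallness in $H^{3/2}\times H^{1/2}$ exclude trapped surfaces?
\end{question}

In spherical symmetry, trapped spheres can be studied by integrating the constraints as ordinary differential equations, see \cite{BMOM}, \cite{LM}. Without symmetry, inequalities of Penrose type \cite{Her1}, \cite{ABKK}, including the recently announced sharp spacetime inequality \cite{OAI}, bound the size of a trapped region by the total mass. They do not answer Question~\ref{q:LM}, because the problem is scale-invariant and the surface may be arbitrarily small, thin or convoluted.

\subsection{Null lapses and the canonical foliation}\label{sec:idea}
A similar lack of traces is overcome by Czimek and Graf in \cite{CG1}. They consider a vacuum null hypersurface with geodesic generator $L$ and curvature bounded only in $L^2$. Along a foliation $(S_v)$ with null lapse $\Omega=Lv$, the transverse expansion satisfies
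\[
L(\trchib)+\tfrac12\trchi\,\trchib=2\big(\check\rho-\Div\zeta-\triangle\log\Omega\big)+2|\underline\eta|^2,
\]
where $\zeta,\underline\eta$ are the torsions and $\check\rho$ is a renormalised curvature component. The flux does not control $\check\rho$ on individual leaves or generators. However, $\Omega$ is free. In the \emph{canonical foliation} of \cite{KN}, \cite{Nicolo} it solves the elliptic equation that turns the bracket into the mean of $\check\rho$ over $S_v$. The integral in $v$ of this mean is controlled by the flux, and this is how $\trchib$ is bounded in \cite{CG1}.

Our argument has a similar feature: \emph{we choose the null lapse by an elliptic equation, so that the rough terms reach the expansion only after integration.} The foliation itself is not available to us, since no spacetime is controlled at critical regularity. We work with a single surface $S$, and pose the elliptic equation on its exterior $U$.

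\subsection{The canonical lapse and first version of the main result}
Rescale the outgoing null normal of $S$ by a lapse $\Omega\geq0$, and extend it to $U$ as the current of a spinor $\xi$, so that $\Omega=|\xi|^2$ on $S$. The average $\int_S\Omega\,\trchi$ is then an integral over $U$. It consists of a constraint term and a quadratic form in the derivative of $\xi$, which has no sign in general. The \emph{canonical lapse} (Definition~\ref{def:can}) is fixed by a Dirac equation that turns this form into a square, up to small errors. We find that
\[
\int_S\Omega\,\trchi\gtrsim\Capa(S),\qquad \norm{\Omega}_{L^2(S)}\les\Capa(S),
\]
where $\Capa(S)$ is the Newtonian capacity. The capacity is the only measure of the size of $S$ that occurs, and it cancels. This leads to the following result, whose general form is Theorem~\ref{thm:coord}.

\begin{theorem}[Absence of trapped surfaces at critical regularity, version 1]\label{thm:v1}
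Let $(g_0,k_0)$ be a Minkowski slice on $\R^3$ and let $K\geq1$. There is $\eps>0$ with the following property. Let $(g,k)$ be an initial data set on $\overline B$ such that
\[
K^{-1}\delta\leq g\leq K\delta,\qquad \norm{g-g_0}_{H^{3/2}(B)}+\norm{k-k_0}_{H^{1/2}(B)}\leq\eps.
\]
\begin{enumerate}
\item {\bf Vacuum.} If the data are vacuum, then every closed surface $S\subset B$ satisfies
\[
\norm{(\trchi)_+}_{L^2(S)}\geq\eps.
\]
In particular $S$ is not weakly outer trapped, and hence not trapped.
\item {\bf Matter.} Under the dominant energy condition, the same holds for every closed surface $S\subset B_{1/2}$.
\end{enumerate}
\end{theorem}

{\bf Remarks.}
\begin{enumerate}
\item Theorem~\ref{thm:v1} answers Question~\ref{q:LM} positively. The metric need not be close to $g_0$ in $L^\infty$.
\item The pointwise bound on $g$, which is automatic in Theorem~\ref{thm:LM}, cannot be omitted. Without it, \emph{any} asymptotically flat data become small in $H^{3/2}\times H^{1/2}$ after a rescaling and a change of coordinates (Proposition~\ref{prop:degenerate}).
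\item The proof uses only smallness in weak $L^3$. It therefore covers the whole critical scale $B^{3/2}_{2,r}\times B^{1/2}_{2,r}$, $1\leq r\leq\infty$.
\item The theorem concerns the initial slice. It makes no claim about trapped surfaces that form in the evolution.
\item The integral identity is Witten's \cite{Witten}, \cite{PT}, with the boundary condition of \cite{GHHP}, \cite{Her2}, and we use Nester's expression for it \cite{Nester}. Witten's argument was carried out for $C^0\cap W^{1,n}$ metrics in \cite{LL}. Lower bounds for the mass by quantities of capacity type go back to \cite{Her1}, \cite{Bray}. The new points here are the choice of equation, which removes the total mass from the argument, and a Sobolev inequality on $U$ whose constant does not depend on $S$ (Proposition~\ref{prop:sob}).
\end{enumerate}

\section{Geometric setup and main results}
From now on $n\geq3$ is arbitrary. In this section $(g,k)$ is an initial data set on all of $\R^n$, and $S$, $U$, $\nu$ are as in Section~\ref{sec:defs}.

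\subsection{Reference frames}
Let $\T:=\R N\oplus T\R^n$, with the Lorentzian metric $\g$ for which $N$ is a future unit timelike vector orthogonal to $(T\R^n,g)$. Let $k(X)$ be the vector dual to $k(X,\cdot)$. Define a metric connection on $\T$ by
\[
\D_XN:=k(X),\qquad \D_XY:=\nabla_XY+k(X,Y)N .
\]
If the data lie in a spacetime, these are the restrictions of its tangent bundle and connection.

\begin{definition}[Reference frame]
A \emph{$K$-reference frame} is a smooth $\g$-orthonormal frame $(E_0,\dots,E_n)$ of $\T$ such that
\[
1\leq-\g(E_0,N)\leq K,\qquad K^{-1}\delta\leq g\leq K\delta.
\]
Its \emph{connection form} $A$ and its \emph{coframe} $e^0,\dots,e^n$ are the $1$-forms on $\R^n$ given by $\D_XE_\beta=A^\alpha{}_\beta(X)E_\alpha$ and $X=e^\alpha(X)E_\alpha$.
\end{definition}

{\bf Notation.} Until the end of Section~\ref{sec:can}, implicit constants depend only on $n$ and $K$. In particular they never depend on $S$. Integrals are taken with respect to $g$ unless $dx$ is written, and $|F|$ is the Lebesgue measure of a set $F$.

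Since $k$ is symmetric, $\D_XY-\D_YX=[X,Y]$, that is, $de^\alpha=-A^\alpha{}_\beta\wedge e^\beta$. Also $\sum_{i\geq1}e^i(X)^2=g(X,X)+e^0(X)^2$. Therefore
\begin{equation}\label{eq:coframe}
|e^\alpha|\les1,\qquad |de^\alpha|\les|A|,\qquad |e^1\wedge\dots\wedge e^n|\simeq1 .
\end{equation}

\subsection{Spinors and null lapses}
Fix anticommuting complex $m\times m$ matrices $\gamma_0,\dots,\gamma_n$, with $m=m(n)$, such that $\gamma_0=\gamma_0^*$, $\gamma_0^2=1$ and $\gamma_i=-\gamma_i^*$, $\gamma_i^2=-1$ for $i\geq1$. A \emph{spinor} is a $\C^m$-valued function, and $Z=Z^\alpha E_\alpha\in\T$ acts on spinors by $Z\cdot\xi:=Z^\alpha\gamma_\alpha\xi$. Set
\[
\langle\xi,\zeta\rangle:=\xi^*\gamma_0\,N\cdot\zeta,\qquad |\xi|_g^2:=\langle\xi,\xi\rangle,\qquad |\xi|^2:=\xi^*\xi .
\]
The Hermitian matrix $\gamma_0N\cdot$ has eigenvalues in $[(2K)^{-1},2K]$, so $|\xi|_g\simeq|\xi|$. With respect to $\langle\,,\rangle$, the action of $N$ is Hermitian and that of a tangent vector is skew-Hermitian.

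The spin connection of $\D$ and the Dirac--Witten operator are
\[
\nh_X:=\partial_X-\tfrac14A^{\alpha\beta}(X)\gamma_\alpha\gamma_\beta,\qquad \Dh:=\sum_{i=1}^nX_i\cdot\nh_{X_i},
\]
where $(X_i)$ is a $g$-orthonormal basis. In terms of the Levi-Civita spin connection $\nabla$ of $g$ and its Dirac operator $D$,
\begin{equation}\label{eq:sen}
\nh_X=\nabla_X+\tfrac12k(X)\cdot N\cdot{},\qquad \Dh=D-\tfrac12(\tr_gk)N\cdot{}.
\end{equation}
Thus $\Dh$ is formally self-adjoint. We write $d\xi$ for the componentwise differential, so that
\begin{equation}\label{eq:nabla-d}
|\nh\xi-d\xi|\les|A|\,|\xi| .
\end{equation}

The \emph{current} $L(\xi)\in\T$ is defined by $\g(L(\xi),Z)=-\xi^*\gamma_0Z\cdot\xi$. Its components in the frame $(E_\alpha)$ are Hermitian forms in $\xi$ with constant coefficients. Equivalently,
\[
L(\xi)=|\xi|_g^2N+V(\xi),\qquad g(V(\xi),X)=\langle\xi,X\cdot N\cdot\xi\rangle .
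\]
For a unit vector $X$, the map $X\cdot N\cdot$ is a Hermitian involution. Hence $|V(\xi)|_g\leq|\xi|_g^2$, and
\[
\GG(\xi):=\mu|\xi|_g^2+J(V(\xi))
\]
is nonnegative wherever the dominant energy condition holds.

\begin{definition}[Admissible spinors]
A spinor is \emph{admissible} if it is smooth and compactly supported on $\overline U$ and satisfies
\begin{equation}\label{eq:bc}
\nu\cdot N\cdot\xi=\xi\quad\text{on }S.
\end{equation}
We denote by $\HH$ the completion of the admissible spinors in the norm $\norm{d\xi}_{L^2(U)}$.
\end{definition}

For admissible $\xi$ we have $g(V(\xi),\nu)=|\xi|_g^2$ on $S$, and hence
\begin{equation}\label{eq:current}
L(\xi)=|\xi|_g^2\,(N+\nu)\quad\text{on }S .
\end{equation}
So $L(\xi)$ is a causal extension of the outgoing null normal, with lapse $|\xi|_g^2$. The map $\nu\cdot$ anticommutes with $\nu\cdot N\cdot$ and so exchanges its two eigenspaces. At each point of $S$, condition \eqref{eq:bc} therefore defines a subspace of $\C^m$ of dimension $m/2$.

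\subsection{The averaged expansion}
For $W=U$ or $W=\R^n$, define the symmetric bilinear form
\[
Q_W(\xi,\zeta):=\RE\int_W\Big(\langle\nh\xi,\nh\zeta\rangle-\langle\Dh\xi,\Dh\zeta\rangle\Big).
\]
The next identity is classical. A proof in our conventions is given in Appendix~\ref{app}.

\begin{lemma}[Witten's identity]\label{lem:witten}
If $\xi$ is admissible, then
\begin{equation}\label{eq:witten}
\int_S|\xi|_g^2\,\trchi=2Q_U(\xi,\xi)+\int_U\GG(\xi).
\end{equation}
If $\xi\in H^1(\R^n)$ has compact support, then
\begin{equation}\label{eq:witten0}
0=2Q_{\R^n}(\xi,\xi)+\int_{\R^n}\GG(\xi).
\end{equation}
\end{lemma}

\subsection{The canonical lapse}
Let $\varphi$ be the Euclidean harmonic function on $U$ that equals $1$ on $S$ and tends to $0$ at infinity. The capacity of $S$ is
\begin{equation}\label{eq:cap}
\Capa(S):=\int_U|d\varphi|^2dx=\inf_w\int_U|dw|^2dx>0,
\end{equation}
where $w$ ranges over the compactly supported Lipschitz functions on $\overline U$ with $w\geq1$ on $S$. Let $u_1,\dots,u_m$ be the standard basis of $\C^m$.

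\begin{definition}[Canonical lapse]\label{def:can}
Suppose that $\xi_1,\dots,\xi_m\in\HH$ solve
\begin{equation}\label{eq:can}
\Dh\xi_a=\Dh(\varphi u_a)\quad\text{in }U .
\end{equation}
The function $\Omega:=\sum_a|\xi_a|_g^2$ on $S$ is called the \emph{canonical lapse}.
\end{definition}

In the positive mass theorem one solves $\Dh\xi=0$ with $\xi$ constant at infinity, and the total mass appears. In \eqref{eq:can} both $\xi_a$ and $\varphi u_a$ decay, and their size is set by $S$ alone.

\subsection{Main results}
We write $L^{n,\infty}$ for the weak $L^n$ space.

\begin{theorem}[Absence of trapped surfaces at critical regularity, version 2]\label{thm:main}
For $n\geq3$ and $K\geq1$ there is $\eps=\eps(n,K)>0$ with the following property. Let $(g,k)$ be an initial data set on $\R^n$ which admits a $K$-reference frame with
\begin{equation}\label{eq:smallA}
\norm{A}_{L^{n,\infty}(\R^n)}\leq\eps .
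\end{equation}
Let $S$ be a closed hypersurface, and assume one of the following:
\begin{enumerate}
\item[(a)] the dominant energy condition holds on $\R^n$;
\item[(b)] the dominant energy condition holds on $B$, and $S\subset B_{1/2}$;
\item[(c)] the data are vacuum on $B$, and $S\subset B$.
\end{enumerate}
Then $\norm{(\trchi)_+}_{L^{n-1}(S)}\geq\eps$.
\end{theorem}

In coordinates this takes the following form.

\begin{theorem}[Coordinate version]\label{thm:coord}
Let $n\geq3$ and $K\geq1$. In both statements below, assume $K^{-1}\delta\leq g\leq K\delta$.
\begin{enumerate}
\item {\bf Data on a ball.} For each Minkowski slice $(g_0,k_0)$ there is $\eps>0$, depending only on $n$, $K$ and the slice, such that the following holds. Let $(g,k)$ be data on $\overline B$ with
\[
\big\Vert\,|g-g_0|+|\partial(g-g_0)|+|k-k_0|\,\big\Vert_{L^{n,\infty}(B)}\leq\eps .
\]
Then $\norm{(\trchi)_+}_{L^{n-1}(S)}\geq\eps$ for every closed hypersurface $S$ as in {\rm(b)} or {\rm(c)}.
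\item {\bf Data on $\R^n$.} There is $\eps=\eps(n,K)>0$ such that the following holds. Let $(g,k)$ be data on $\R^n$ satisfying the dominant energy condition and
\[
\big\Vert\,|\partial g|+|k|\,\big\Vert_{L^{n,\infty}(\R^n)}\leq\eps .
\]
Then $\norm{(\trchi)_+}_{L^{n-1}(S)}\geq\eps$ for every closed hypersurface $S$.
\end{enumerate}
\end{theorem}

{\bf Remarks.}
\begin{enumerate}
\item Theorem~\ref{thm:v1} follows from Theorem~\ref{thm:coord}, because $H^{1/2}\subset B^{1/2}_{2,\infty}\subset L^{3,\infty}$ in dimension three.
\item With matter, some distance from $\partial B$ is needed. For $n=3$, take $k=0$ and $g=u^4\delta$ with $u(r)=1-\int_0^rM(s)s^{-2}ds$. Let $M$ increase from $0$ to $1$ in a thin layer next to $r=1$. Then $R_g\geq0$ and $g-\delta$ is small in $W^{1,3}(B)$, but $H=u^{-2}(2/r+4u'/u)$ is negative on spheres near $\partial B$.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:main}. The contradiction argument.}\label{sec:steps}
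Assume the hypotheses of Theorem~\ref{thm:main}, and suppose in addition that
\begin{equation}\label{eq:contra}
\norm{(\trchi)_+}_{L^{n-1}(S)}\leq\eps .
\end{equation}
These assumptions remain in force until the end of Section~\ref{sec:can}, and $\eps\leq1$ is taken sufficiently small in terms of $n$ and $K$. Set
\[
p:=\frac{2n}{n-2},\qquad q:=\frac{2(n-1)}{n-2},\qquad \norm{\xi}_{\mathcal X(W)}:=\norm{d\xi}_{L^2(W)}+\norm{\xi}_{L^{p,2}(W)},
\]
where $L^{p,2}$ is the Lorentz space.

\medskip\noindent{\bf Step 1.} \emph{Sobolev and trace inequalities hold uniformly in $S$.}
For general functions on $U$ this is false. The boundary condition \eqref{eq:bc} makes it true.

\begin{proposition}[Uniform Sobolev and trace inequalities]\label{prop:sob}
For all $\xi\in\HH$,
\[
\norm{\xi}_{\mathcal X(U)}+\norm{\xi}_{L^q(S)}\les\norm{d\xi}_{L^2(U)} .
\]
\end{proposition}

\noindent{\bf Step 2.} \emph{The averaged expansion bounds $Q_U$ from above.}

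\begin{proposition}[Low regularity estimates]\label{prop:low}
There is $C=C(n,K)$ such that for all $\xi\in\HH$,
\begin{align}
2Q_U(\xi,\xi)&\leq\int_S|\xi|_g^2\,\trchi+C\eps\norm{d\xi}_{L^2(U)}^2,\label{eq:Qupper}\\
\norm{d\xi}_{L^2(U)}&\leq C\Vert\Dh\xi\Vert_{L^2(U)}.\label{eq:coercive}
\end{align}
\end{proposition}

\noindent{\bf Step 3.} \emph{The canonical lapse exists and sees a positive expansion.}

\begin{proposition}[Existence and control of the canonical lapse]\label{prop:can}
The equations \eqref{eq:can} have unique solutions in $\HH$, and
\[
\norm{\Omega}_{L^{q/2}(S)}\les\Capa(S)\les\int_S\Omega\,\trchi .
\]
\end{proposition}

\noindent{\bf Step 4.} \emph{Conclusion.}
The exponents $q/2$ and $n-1$ are conjugate, and $\Omega\geq0$. Proposition~\ref{prop:can} and \eqref{eq:contra} give
\[
\Capa(S)\les\norm{\Omega}_{L^{q/2}(S)}\norm{(\trchi)_+}_{L^{n-1}(S)}\les\eps\Capa(S).
\]
This is impossible for small $\eps$. Hence \eqref{eq:contra} fails, which proves Theorem~\ref{thm:main}.

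\subsection{Organisation of the paper}
\begin{itemize}
\item Section~\ref{sec:calc} recalls facts on Lorentz spaces and proves Proposition~\ref{prop:sob}.
\item Section~\ref{sec:low} proves Proposition~\ref{prop:low}.
\item Section~\ref{sec:can} proves Proposition~\ref{prop:can}.
\item Section~\ref{sec:coord} deduces Theorem~\ref{thm:coord} and shows that the pointwise bound on $g$ is necessary.
\end{itemize}

\section{Calculus prerequisites}\label{sec:calc}

\subsection{Lorentz spaces}
We use the following standard facts, see \cite{BL}, \cite{Mazya}. For measurable $F\subset\R^n$, \eqref{eq:smallA} implies
\begin{equation}\label{eq:weak}
\int_F|A|\,dx\les\eps|F|^{\frac{n-1}{n}} .
\end{equation}
H\"older's inequality on any set, and Sobolev's inequality for $w\in\dot H^1(\R^n)$, read
\begin{equation}\label{eq:holder}
\norm{bw}_{L^2}\les\norm{b}_{L^{n,\infty}}\norm{w}_{L^{p,2}},\qquad \norm{w}_{L^{p,2}(\R^n)}\les\norm{dw}_{L^2(\R^n)} .
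\end{equation}
The Lorentz norm has the dyadic description
\begin{equation}\label{eq:dyadic}
\norm{w}_{L^{p,2}}^2\simeq\sum_{j\in\mathbb Z}4^j\big|\{2^j\leq|w|<2^{j+1}\}\big|^{2/p}.
\end{equation}
Finally, let $w$ be smooth and compactly supported on $\overline U$. Its extension by zero has bounded variation, so the Gagliardo--Nirenberg inequality on $\R^n$ gives
\begin{equation}\label{eq:GN}
\norm{w}_{L^{n/(n-1)}(U)}\les\int_U|dw|+\int_S|w| .
\end{equation}

\subsection{Sobolev and trace inequalities on the exterior of $S$}
The plan is to remove the boundary term in \eqref{eq:GN} by Stokes' theorem, since the current of an admissible spinor has a definite flux through $S$.

\begin{lemma}\label{lem:flux}
For admissible $\xi$ there is a smooth $(n-1)$-form $\beta$ on $\overline U$ with
\[
|\beta|\les|\xi|^2,\qquad |d\beta|\les|\xi||d\xi|+|A||\xi|^2,
\]
whose pull-back to $S$, suitably oriented, is the area form times a function $\gtrsim|\xi|^2$.
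\end{lemma}

\begin{proof}
Let $Z$ be the tangent vector field such that $e^i(Z)$ is the $i$-th frame component of $L(\xi)$ for $i=1,\dots,n$. Set $\beta:=\iota_Z(e^1\wedge\dots\wedge e^n)$. This is a sum of wedge products of the $e^i$, multiplied by constant-coefficient Hermitian forms in $\xi$. The two bounds follow from \eqref{eq:coframe}.

Write $E_0=aN+Y$ with $Y$ tangent, so that $1\leq a\leq K$ and $|Y|_g^2=a^2-1$. By construction $L(\xi)-Z$ is a multiple of $E_0$. Comparing $N$-components gives $Z=V(\xi)-|\xi|_g^2\,Y/a$. On $S$, \eqref{eq:current} then yields
\[
g(Z,\nu)\geq|\xi|_g^2\big(1-\sqrt{1-a^{-2}}\big)\geq\frac{|\xi|_g^2}{2K^2}.
\]
Together with the last bound in \eqref{eq:coframe}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sob}]
By density we may take $\xi$ admissible. We use Maz'ya's truncation method \cite{Mazya}. Fix $\vartheta\in C_c^\infty((\tfrac12,4))$ with $0\leq\vartheta\leq1$ and $\vartheta=1$ on $[1,2]$. For $j\in\mathbb Z$ set
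\[
w_j:=\vartheta(2^{-j}|\xi|),\qquad F_j:=U\cap\{2^j\leq|\xi|<2^{j+1}\},\qquad F_j^*:=F_{j-1}\cup F_j\cup F_{j+1}.
\]
Stokes' theorem for the form $w_j|\xi|^{-2}\beta$ and Lemma~\ref{lem:flux} give
\[
\int_Sw_j\les\int_{F_j^*}\big(2^{-j}|d\xi|+|A|\big).
\]
The right-hand side also bounds $\int_U|dw_j|$. Since $w_j=1$ on $F_j$, it follows from \eqref{eq:GN}, Cauchy--Schwarz and \eqref{eq:weak} that
\begin{equation}\label{eq:layer}
|F_j|^{\frac{n-1}{n}}+\int_Sw_j\les2^{-j}\norm{d\xi}_{L^2(F_j^*)}|F_j^*|^{\frac12}+\eps|F_j^*|^{\frac{n-1}{n}} .
\end{equation}
Define
\[
a_j:=2^j|F_j|^{1/p},\quad a_j^*:=2^j|F_j^*|^{1/p},\quad b_j:=2^j\Big(\int_Sw_j\Big)^{1/q},\quad c_j:=\norm{d\xi}_{L^2(F_j^*)}.
\]
We have $q/p=(n-1)/n$ and $(q-1)/p=1/2$. Multiplying \eqref{eq:layer} by $2^{jq}$ and taking $q$-th roots, we obtain
\[
a_j+b_j\les c_j^{1/q}(a_j^*)^{1-1/q}+\eps^{1/q}a_j^* .
\]
Now $\norm{a^*}_{\ell^2}\les\norm{a}_{\ell^2}$, and this is finite because $\xi$ is bounded with compact support. By H\"older's inequality,
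\[
\norm{a}_{\ell^2}+\norm{b}_{\ell^2}\les\norm{c}_{\ell^2}^{1/q}\norm{a}_{\ell^2}^{1-1/q}+\eps^{1/q}\norm{a}_{\ell^2}.
\]
For small $\eps$ the last term is absorbed. We conclude that
\[
\norm{a}_{\ell^2}+\norm{b}_{\ell^2}\les\norm{c}_{\ell^2}\les\norm{d\xi}_{L^2(U)} .
\]
It remains to note that $\norm{\xi}_{L^{p,2}(U)}\simeq\norm{a}_{\ell^2}$ by \eqref{eq:dyadic}, and that $\norm{\xi}_{L^q(S)}\les\norm{b}_{\ell^q}\leq\norm{b}_{\ell^2}$ since $q>2$.
\end{proof}

\section{Low regularity estimates}\label{sec:low}
We now prove Proposition~\ref{prop:low}.

\subsection{Divergence structure of $Q$}
In Minkowski space, $Q$ depends only on boundary values. The next lemma shows that this persists up to a small error, with no loss of derivatives.

\begin{lemma}\label{lem:null}
Let $W=U$ or $W=\R^n$, and let $\xi,\zeta$ be smooth compactly supported spinors on $\overline W$. If $W=U$, assume that $\zeta$ is constant on $S$. Then
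\[
|Q_W(\xi,\zeta)|\les\eps\norm{\xi}_{\mathcal X(W)}\norm{\zeta}_{\mathcal X(W)} .
\]
\end{lemma}

\begin{proof}
In a $g$-orthonormal basis $(X_i)$, the integrand of $Q_W$ is the real part of
\begin{equation}\label{eq:integrand}
\sum_{i\neq j}\langle\nh_{X_i}\xi,X_i\cdot X_j\cdot\nh_{X_j}\zeta\rangle=\sum_{i\neq j}(\nh_{X_i}\xi)^*\gamma_0\,N\cdot X_i\cdot X_j\cdot\nh_{X_j}\zeta .
\end{equation}
Let $\star$ be the Hodge star of $\T$, which has rank $n+1$. Define a matrix-valued $(n-2)$-form on $\R^n$ by
\[
\sigma(Y_1,\dots,Y_{n-2}):=\gamma_0\,\big(\star(Y_1\wedge\dots\wedge Y_{n-2})\big)\cdot{},
\]
where $3$-vectors act by Clifford multiplication. If $(i,j,l_1,\dots,l_{n-2})$ is an even permutation, then $\star(X_{l_1}\wedge\dots\wedge X_{l_{n-2}})=\pm N\wedge X_i\wedge X_j$, with a sign independent of the permutation. So \eqref{eq:integrand} gives
\[
Q_W(\xi,\zeta)=\pm\RE\int_W(\nh\xi)^*\wedge\sigma\wedge\nh\zeta .
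\]
In the frame $(E_\alpha)$, both $\star$ and Clifford multiplication have constant coefficients. Hence $\sigma$ is a combination of wedge products of the $e^\alpha$ with constant matrix coefficients. By \eqref{eq:coframe}, $|\sigma|\les1$ and $|d\sigma|\les|A|$.

By \eqref{eq:nabla-d}, replacing $\nh$ by $d$ changes the integral by at most a constant times
\[
\int_W|A|\big(|\xi||d\zeta|+|d\xi||\zeta|\big)+|A|^2|\xi||\zeta| .
\]
Next, by Stokes' theorem,
\[
\int_Wd\xi^*\wedge\sigma\wedge d\zeta=\int_{\partial W}\xi^*\sigma\wedge d\zeta-\int_W\xi^*d\sigma\wedge d\zeta .
\]
The boundary term vanishes, since either $\partial W$ is empty or $d\zeta$ pulls back to zero on it. The last term is $\les\int_W|A||\xi||d\zeta|$. All remaining integrals are bounded as claimed by \eqref{eq:holder} and \eqref{eq:smallA}.
\end{proof}

By density, Lemma~\ref{lem:null} with $W=\R^n$ holds for compactly supported $H^1$ spinors. For these, \eqref{eq:witten0} and \eqref{eq:holder} give
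\begin{equation}\label{eq:Gsmall}
\Big|\int_{\R^n}\GG(\xi)\Big|\les\eps\norm{d\xi}_{L^2(\R^n)}^2 .
\end{equation}

\subsection{The constraint term}
The next lemma is the only place where (a), (b) or (c) is used.

\begin{lemma}\label{lem:G}
There is $C=C(n,K)$ such that every admissible $\xi$ satisfies
\[
\int_U\GG(\xi)\geq-C\eps\norm{d\xi}_{L^2(U)}^2 .
\]
\end{lemma}

\begin{proof}
In case (a) the integrand is nonnegative.

In case (b), $U$ contains $\R^n\setminus B_{1/2}$. Fix a smooth function $0\leq h\leq1$ that vanishes on $B_{2/3}$ and equals $1$ outside $B$. Since $\GG(\xi)\geq0$ on $B\cap U$, we have $\GG(\xi)\geq h^2\GG(\xi)=\GG(h\xi)$ on $U$. Extend $h\xi$ by zero to $\R^n$. By Proposition~\ref{prop:sob},
\[
\norm{d(h\xi)}_{L^2(\R^n)}\les\norm{\xi}_{\mathcal X(U)}\les\norm{d\xi}_{L^2(U)} .
\]
The claim follows from \eqref{eq:Gsmall} applied to $h\xi$.

In case (c), $U$ contains $\R^n\setminus B$. Extend $\xi|_{\R^n\setminus B}$ to $\tilde\xi\in H^1(\R^n)$ with $\Vert\tilde\xi\Vert_{H^1(B)}\les\norm{\xi}_{H^1(B_2\setminus\overline B)}$. Again by Proposition~\ref{prop:sob}, $\Vert d\tilde\xi\Vert_{L^2(\R^n)}\les\norm{d\xi}_{L^2(U)}$. Since $\mu$ and $J$ vanish on $B$,
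\[
\int_U\GG(\xi)=\int_{\R^n\setminus B}\GG(\xi)=\int_{\R^n}\GG(\tilde\xi),
\]
and \eqref{eq:Gsmall} applies.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:low}}
For admissible $\xi$, \eqref{eq:Qupper} follows from \eqref{eq:witten} and Lemma~\ref{lem:G}. Both sides are continuous on $\HH$ by Proposition~\ref{prop:sob}, \eqref{eq:nabla-d} and \eqref{eq:holder}. Hence \eqref{eq:Qupper} holds on $\HH$.

By H\"older's inequality, \eqref{eq:contra} and Proposition~\ref{prop:sob},
\[
\int_S|\xi|_g^2\,(\trchi)_+\les\eps\norm{\xi}_{L^q(S)}^2\les\eps\norm{d\xi}_{L^2(U)}^2 .
\]
So \eqref{eq:Qupper} gives $\Vert\nh\xi\Vert_{L^2}^2\les\Vert\Dh\xi\Vert_{L^2}^2+\eps\norm{d\xi}_{L^2}^2$. On the other hand, \eqref{eq:nabla-d}, \eqref{eq:holder} and Proposition~\ref{prop:sob} give $\norm{d\xi}_{L^2}\les\Vert\nh\xi\Vert_{L^2}+\eps\norm{d\xi}_{L^2}$. For small $\eps$, these two estimates imply \eqref{eq:coercive}. \qed

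\section{Existence and control of the canonical lapse}\label{sec:can}
This section contains the proof of Proposition~\ref{prop:can}. We write $\kappa:=\Capa(S)$ and $\zeta_a:=\varphi u_a$. Extending $\varphi$ by $1$ inside $S$ and using \eqref{eq:holder} and \eqref{eq:nabla-d}, we get
\begin{equation}\label{eq:zeta}
\Vert\Dh\zeta_a\Vert_{L^2(U)}\les\norm{\zeta_a}_{\mathcal X(U)}\les\kappa^{1/2}.
\end{equation}
Cutting off at infinity shows that $\zeta_a$ is a limit in $\mathcal X(U)$ of smooth compactly supported spinors equal to $u_a$ on $S$.

\subsection{Existence}
Along $S$, the Hermitian involution $\nu\cdot N\cdot$ anticommutes with $\nu\cdot$ and commutes with $X\cdot$ for $X$ tangent to $S$. Thus \eqref{eq:bc} is a chirality boundary condition for $\Dh$, and such conditions are elliptic and self-adjoint. We quote the resulting regularity statement. It is used only qualitatively, for the given smooth data.

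\begin{lemma}[Boundary regularity, \cite{BC}, \cite{BB}]\label{lem:reg}
Let $\eta\in L^2(U)$ satisfy $\int_U\langle\eta,\Dh\xi\rangle=0$ for all admissible $\xi$. Then $\eta$ is smooth on $\overline U$, $\Dh\eta=0$, and $\eta$ satisfies \eqref{eq:bc}.
\end{lemma}

By \eqref{eq:coercive}, the bounded operator $\Dh:\HH\to L^2(U)$ is injective with closed range. Let $\eta$ be orthogonal to the range. Let $h_R$ be a smooth compactly supported function with $h_R=1$ on $B_R$ and $|dh_R|\les R^{-1}$. By Lemma~\ref{lem:reg}, $h_R\eta$ is admissible and $\Dh(h_R\eta)=\nabla h_R\cdot\eta$. Proposition~\ref{prop:sob} and \eqref{eq:coercive} give
\[
\norm{h_R\eta}_{L^{p,2}(U)}\les R^{-1}\norm{\eta}_{L^2(U)} .
\]
Letting $R\to\infty$ we find $\eta=0$. So $\Dh$ is an isomorphism, and \eqref{eq:can} has unique solutions $\xi_a\in\HH$.

\subsection{Upper bound for $\Omega$}
By Proposition~\ref{prop:sob}, \eqref{eq:coercive}, \eqref{eq:can} and \eqref{eq:zeta},
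\begin{equation}\label{eq:xi}
\norm{\xi_a}_{\mathcal X(U)}+\norm{\xi_a}_{L^q(S)}\les\kappa^{1/2}.
\end{equation}
In particular $\norm{\Omega}_{L^{q/2}(S)}\les\kappa$.

\subsection{Lower bound for the averaged expansion}
Set $\psi_a:=\xi_a-\zeta_a$. Equation \eqref{eq:can} says that $\Dh\psi_a=0$, so $Q_U(\psi_a,\psi_a)$ is a square:
\[
\int_U|\nh\psi_a|_g^2=Q_U(\psi_a,\psi_a)=Q_U(\xi_a,\xi_a)-2Q_U(\xi_a,\zeta_a)+Q_U(\zeta_a,\zeta_a).
\]
Since $\zeta_a$ is constant on $S$, Lemma~\ref{lem:null} applies to the last two terms by density. By \eqref{eq:zeta} and \eqref{eq:xi} they are $O(\eps\kappa)$. We estimate the first term by \eqref{eq:Qupper} and sum over $a$, which gives
\begin{equation}\label{eq:square}
\sum_a\int_U|\nh\psi_a|_g^2\leq\frac12\int_S\Omega\,\trchi+C\eps\kappa .
\end{equation}

We now bound the left-hand side from below. Let $\xi_1',\dots,\xi_m'$ be admissible, and let $\zeta_a'$ be smooth, compactly supported and equal to $u_a$ on $S$. At a point of $S$, all the $\xi_a'$ lie in one subspace of $\C^m$ of dimension $m/2$. If $\Pi$ is the orthogonal projection onto its orthogonal complement for the standard inner product, then
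\[
\sum_a|\xi_a'-\zeta_a'|^2\geq\sum_a|\Pi u_a|^2=\tr\,\Pi=\frac m2 .
\]
Hence $w:=\big(\frac2m\sum_a|\xi_a'-\zeta_a'|^2\big)^{1/2}$ is a competitor in \eqref{eq:cap}, and
\[
\kappa\leq\frac2m\sum_a\int_U|d(\xi_a'-\zeta_a')|^2dx .
\]
Let $\xi_a'\to\xi_a$ and $\zeta_a'\to\zeta_a$. Using \eqref{eq:nabla-d}, \eqref{eq:holder}, \eqref{eq:zeta} and \eqref{eq:xi}, we obtain
\begin{equation}\label{eq:caplower}
\kappa\les\sum_a\norm{d\psi_a}_{L^2(U)}^2\les\sum_a\int_U|\nh\psi_a|_g^2+\eps^2\kappa .
\end{equation}
For small $\eps$, \eqref{eq:square} and \eqref{eq:caplower} yield $\kappa\les\int_S\Omega\,\trchi$. Proposition~\ref{prop:can} is proved, and with it Theorem~\ref{thm:main}. \qed

\section{Smallness in coordinates}\label{sec:coord}

\subsection{Proof of Theorem~\ref{thm:coord}}
Constants may now also depend on the Minkowski slice. We identify $2$-tensors with their matrices in the Euclidean coordinates.

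\medskip\noindent{\bf Extension of the data.}
In part (1), set $w:=\log g-\log g_0$ on $\overline B$. Both $g$ and $g_0$ take values in a fixed compact set of positive matrices. Hence $|w|\les1$ and
\[
|w|+|\partial w|\les|g-g_0|+|\partial(g-g_0)| .
\]
Let $\mathcal E$ be Seeley's extension operator \cite{Seeley} in the radial variable, cut off so that extensions are supported in $B_2$. It preserves smoothness. Being a rapidly convergent series of reflections, it is bounded on $L^\infty$, on $L^{n,\infty}$, and on the functions that lie in $L^{n,\infty}$ together with their first derivatives. Extend the data to $\R^n$ by
\[
g:=\exp(\log g_0+\mathcal Ew),\qquad k:=k_0+\mathcal E(k-k_0).
\]
The extended metric is uniformly equivalent to $\delta$, with a constant depending only on $n$, $K$ and the slice. The function
\[
P:=|g-g_0|+|\partial(g-g_0)|+|k-k_0|
\]
is supported in $B_2$, and $\norm{P}_{L^{n,\infty}(\R^n)}\les\eps$. No energy condition is required outside $B$.

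\medskip\noindent{\bf Construction of the frame.}
Let $\T_0$, $N_0$, $\D^0$, $\nabla^0$ be the objects associated with $(g_0,k_0)$. The standard basis of Minkowski space gives a $\D^0$-parallel orthonormal frame $(\mathring E_\alpha)$ of $\T_0$. The product of $\mathring E_0$ with $N_0$ is $-(1-|\partial f|^2)^{-1/2}$, which is bounded.

The matrix $b:=g^{-1/2}g_0^{1/2}$ satisfies $b^Tgb=g_0$. So $I(N_0):=N$ and $I(Y):=bY$ define an isometry $I:\T_0\to\T$. Then $E_\alpha:=I\mathring E_\alpha$ is a $K'$-reference frame, with $K'$ depending only on $n$, $K$ and the slice. Its connection form is the matrix, in the frame $(\mathring E_\alpha)$, of the tensor $\Theta:=I^{-1}\D I-\D^0$. Explicitly,
\begin{align*}
\Theta_XN_0&=b^{-1}k(X)-k_0(X),\\
\Theta_XY&=b^{-1}\nabla_X(bY)-\nabla^0_XY+\big(k(X,bY)-k_0(X,Y)\big)N_0 .
\end{align*}
These expressions are smooth in $g$, affine in $(\partial g,k)$, and vanish at $(g,\partial g,k)=(g_0,\partial g_0,k_0)$. Therefore $|A|\les P$. Part (1) now follows from cases (b) and (c) of Theorem~\ref{thm:main}.

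For part (2), use the same frame with $f=0$. Then $\Theta$ is linear in $(\partial g,k)$, so $|A|\les|\partial g|+|k|$, and case (a) applies. \qed

\subsection{Degenerate coordinates}
For a constant $\rho>0$ and a diffeomorphism $\Phi$, the change $(g,k)\mapsto(\rho^2\Phi^*g,\rho\Phi^*k)$ preserves the vacuum constraints and the signs of the null expansions.

\begin{proposition}\label{prop:degenerate}
Let $(g,k)$ be an initial data set on $\R^3$ with
\[
|\partial^j(g-\delta)|\les(1+|y|)^{-1-j}\ \ (j\leq2),\qquad |\partial^jk|\les(1+|y|)^{-2-j}\ \ (j\leq1),
\]
and let $S$ be a closed surface. For every $\eps>0$ there are $\rho>0$ and a diffeomorphism $\Phi$ of $\R^3$ such that $\Phi^{-1}(S)\subset B_{1/2}$ and $(g',k'):=(\rho^2\Phi^*g,\rho\Phi^*k)$ satisfies
\[
\norm{g'-\delta}_{H^{3/2}(B)}+\norm{k'}_{H^{1/2}(B)}\leq\eps .
\]
\end{proposition}

Asymptotically flat vacuum data on $\R^3$ with outer trapped surfaces are constructed in \cite{BOM}. So Theorem~\ref{thm:v1} is false without the pointwise bound on $g$.

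\begin{proof}
Constants here depend on $(g,k)$. We first note that if $|x||F|+|x|^2|\partial F|\leq c_l$ on each shell $\{2^{-l}\leq|x|\leq2^{1-l}\}$, $l\in\mathbb Z$, then
\begin{equation}\label{eq:shell}
\norm{F}_{L^3(\R^3)}^2\les\norm{F}_{\dot H^{1/2}(\R^3)}^2\les\sum_lc_l^2 .
\end{equation}
Indeed, a smooth dyadic partition of unity gives $F=\sum F_l$ with
\[
2^{l/2}\norm{F_l}_{L^2}+2^{-l/2}\norm{\partial F_l}_{L^2}\les c_{l-1}+c_l+c_{l+1},
\]
and $\dot H^{1/2}=(L^2,\dot H^1)_{1/2,2}$, see \cite{BL}.

Let $\theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $0<\lambda<1$ and $T\geq1+|\log\lambda|$, set
\[
h(r):=\lambda^{\theta(-T^{-1}\log r)},\qquad \Psi(x):=h(|x|)x,\qquad \Phi:=\rho^{-1}\Psi .
\]
The function $h$ is nondecreasing, equals $\lambda$ for $r\leq e^{-2T}$, and equals $1$ for $r\geq e^{-T}$. Moreover $|(r\partial_r)^j\log h|\les|\log\lambda|/T$ for $1\leq j\leq3$. In particular $\Phi$ is a diffeomorphism. With $y=\Phi(x)$,
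\[
g'=D\Psi^TD\Psi+D\Psi^T(g-\delta)(y)D\Psi,\qquad k'=\rho^{-1}D\Psi^Tk(y)D\Psi .
\]
We apply \eqref{eq:shell} to $F=\partial g'$ and to $F=k'$. There are three contributions to $c_l$.
\begin{itemize}
\item The term $D\Psi^TD\Psi$ contributes $O(|\log\lambda|/T)$ on $O(T)$ shells, and nothing on the others.
\item For $|x|\leq e^{-2T}$ we have $D\Psi=\lambda$, and the other terms contribute $O\big(\lambda\min(|y|,|y|^{-1})\big)$, where $|y|=\lambda|x|/\rho$.
\item For $|x|\geq e^{-2T}$ they contribute $O(|y|^{-1})=O\big(\rho/(\lambda|x|)\big)$.
\end{itemize}
Consequently
\[
\sum_lc_l^2\les\frac{|\log\lambda|^2}{T}+\lambda^2+\frac{\rho^2e^{4T}}{\lambda^2}.
\]
Furthermore $g'$ is bounded, and $|g'-\delta|\les\rho e^T$ outside $B_{e^{-T}}$. Thus $\norm{g'-\delta}_{L^2(B)}\les e^{-3T/2}+\rho e^T$. We choose first $\lambda$ small, then $T$ large, then $\rho$ small. The last choice also ensures that $\Phi^{-1}(S)\subset B_{1/2}$.
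\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:witten}}\label{app}
Let $(X_i)$ be $g$-orthonormal, write $\nabla_i=\nabla_{X_i}$, and set $\pi:=k-(\tr_gk)g$, so that $\Div\pi=J$. For smooth $\xi$ define a $1$-form by
\[
\alpha(X):=\RE\langle\xi,\nabla_X\xi+X\cdot D\xi\rangle+\tfrac12\langle\xi,\pi(X)\cdot N\cdot\xi\rangle .
\]
The Lichnerowicz formula gives
\[
\Div\alpha=|\nabla\xi|_g^2-|D\xi|_g^2+\tfrac14R_g|\xi|_g^2+\tfrac12J(V(\xi))+\sum_i\RE\langle\nabla_i\xi,\pi(X_i)\cdot N\cdot\xi\rangle .
\]
Expanding the squares with \eqref{eq:sen}, we find
\begin{align*}
|\nh\xi|_g^2-|\Dh\xi|_g^2={}&|\nabla\xi|_g^2-|D\xi|_g^2+\sum_i\RE\langle\nabla_i\xi,\pi(X_i)\cdot N\cdot\xi\rangle\\
&+\tfrac14\big(|k|_g^2-(\tr_gk)^2\big)|\xi|_g^2 .
\end{align*}
Therefore
\begin{equation}\label{eq:divalpha}
\Div\alpha=|\nh\xi|_g^2-|\Dh\xi|_g^2+\tfrac12\GG(\xi).
\end{equation}
Integration over $\R^n$ proves \eqref{eq:witten0} for smooth $\xi$, and the general case follows by density.

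Now let $\xi$ be admissible, and take $X_n=\nu$ along $S$. By \eqref{eq:current},
\[
\langle\xi,\pi(\nu)\cdot N\cdot\xi\rangle=\pi(\nu,\nu)|\xi|_g^2=-(\tr_Sk)|\xi|_g^2 .
\]
The remaining part of $\alpha(\nu)$ is $\mathcal B:=\sum_{i<n}\RE\langle\xi,\nu\cdot X_i\cdot\nabla_i\xi\rangle$. Differentiating \eqref{eq:bc} along $S$ gives
\[
\nabla_i\xi=\nu\cdot N\cdot\nabla_i\xi+(\nabla_i\nu)\cdot N\cdot\xi\qquad(i<n).
\]
We insert this into $\mathcal B$. The involution $\nu\cdot N\cdot$ is Hermitian, fixes $\xi$ and anticommutes with $\nu\cdot X_i\cdot$. Also $\sum_{i<n}X_i\cdot(\nabla_i\nu)\cdot{}=-H$. It follows that $\mathcal B=-\mathcal B-H|\xi|_g^2$, and hence
\[
\alpha(\nu)=-\tfrac12(H+\tr_Sk)|\xi|_g^2=-\tfrac12|\xi|_g^2\,\trchi .
\]
The outward normal of $U$ is $-\nu$, so integrating \eqref{eq:divalpha} over $U$ gives \eqref{eq:witten}. \qed

\end{document}
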